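\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Balls in disk prequantization bundles\\ and the non-squeezing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unit disk bundle of a negative line bundle over a closed surface carries a
natural symplectic form with fibers of area one. Using embedded contact homology,
G.~Chen proved that the capacities of $k$ disjoint symplectic balls in this bundle
add up to at most $k$. We deduce his theorem, for every genus and every negative
degree, from the classical non-squeezing theorem in $\R^6$ by composing three
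elementary embeddings.
\end{abstract}

\section{Introduction and Main results}

A symplectic embedding is a smooth embedding that pulls back the symplectic form of
the target to that of the source. The basic test objects are the balls
\[
B^{2n}(r):=\{z\in\C^n \mid \pi|z|^2\le r\}
\]
with the standard form $\omega_{\mathrm{std}}$. The \textbf{Gromov width}
$c_{\mathrm{Gr}}$ of a symplectic $2n$-manifold is the supremum of those $r$ for
which $B^{2n}(r)$ embeds symplectically into it. M.~Gromov's non-squeezing theorem
\cite{Gr} computes this number for a cylinder in Euclidean space. In dimension four,
many further obstructions come from M.~Hutchings's embedded contact homology (ECH)
\cite{H}, which G.~Chen \cite{Ch} applied to disk prequantization bundles. Our aim
is to give a short proof of Chen's embedding theorem.

We first recall the setting. Let $(\Sigma,\omega_\Sigma)$ be a closed connected
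surface with an area form of integral total area. Let $\pi_E:E\to\Sigma$ be a
Hermitian line bundle of degree $e=-\int_\Sigma\omega_\Sigma<0$, and let $\rho$ be
the norm on its fibers. Choose a Hermitian connection whose curvature $F$ satisfies
$\frac{i}{2\pi}F=-\omega_\Sigma$, and let $\alpha_\nabla$ be its angular form on
$E\setminus\Sigma$. In a local unitary trivialization, $\alpha_\nabla$ is the sum of
$\frac1{2\pi}d\arg$ and a real $1$-form on the base, and
$d\alpha_\nabla=\pi_E^*\omega_\Sigma$. The form
\[
\Omega:=\pi_E^*\omega_\Sigma+d(\rho^2\alpha_\nabla)
\]
extends across the zero section to a symplectic form on $E$. We call
$Y:=\{\rho=1\}$ the \textbf{prequantization bundle} and $DE:=\{\rho\le1\}$ the
\textbf{disk prequantization bundle}.

\begin{thm}[Theorem 1 of \cite{Ch}]\label{thm1}
If $\bigsqcup_{i=1}^k(B^4(r_i),\omega_{\mathrm{std}})$ embeds symplectically into
$(DE,\Omega)$, then $r_i\le1$ for every $i$. Thus $\sum_{i=1}^k r_i\le k$ and
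$c_{\mathrm{Gr}}(DE,\Omega)\le1$.
\end{thm}

Chen obtains this from a computation of ECH cobordism maps, which rests on
Seiberg--Witten theory and on the work of J.~Nelson and M.~Weiler \cite{NW}. We
neither use nor reprove his results on cobordism maps and on the ECH spectrum.

There is also a shorter route along the lines of \cite{Gr}. One compactifies the disk
bundle to a ruled surface, finds a holomorphic curve in the fiber class through the
center of the ball (see D.~McDuff \cite{M}), and applies the monotonicity lemma.
P.~Biran \cite{B} bounds the width of disk bundles of the opposite sign in this way.
That route requires the existence theory of holomorphic spheres in the ruled surface,
including the control of bubbling.

The proof below involves no compactification, almost complex structure or moduli
space. Its only non-elementary input is the statement of the non-squeezing theorem in
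Euclidean space. Some input of this kind is unavoidable, because Theorem \ref{thm1}
itself implies non-squeezing in $\R^4$ (Remark \ref{remark1}).

\paragraph{Idea of the proof}
A ball in the product of a disk with a surface of positive genus can be lifted to the
universal cover, where non-squeezing applies. This familiar argument is useless over
the sphere, where $DE$ is simply connected and $\Omega$ is not exact. We therefore
pass from $E$ to the exact six-manifold $SY\times\C$, where $SY$ is the
symplectization of $Y$. In every genus, the universal cover $\widetilde{SY}$ is an
open subset of $\C^2$.

If $DE$ contains a ball of capacity greater than $1$, then $B^4(1)$ embeds into
$\{\rho^2\le c\}$ for some $c<1$. The cone over this embedding is a copy, inside
$SY\times B^2(c)$, of
\[
K:=\{(\zeta,u)\in\C^2\times\C \mid \pi|\zeta|^2+\pi|u|^2<1,\ u\ne0\}.
\]
This is a six-dimensional ball of capacity $1$ with a complex hyperplane removed, and
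removing the hyperplane does not decrease the width. For $c<b<1$ we get
\[
B^6(b)\hookrightarrow K\hookrightarrow SY\times B^2(c),
\]
and the lift to $\widetilde{SY}\times B^2(c)\subset\C^2\times B^2(c)$ contradicts
non-squeezing.

The ingredients have well-known precedents. That $K$ has width $1$ follows from
L.~Traynor's packing construction \cite{T} (see also F.~Schlenk \cite{S}); we include
a direct proof. The relation between $E$ and $SY\times\C$ is E.~Lerman's symplectic
cut \cite{L}. Lifting a ball to a prequantization and its symplectization is standard
in contact topology; see Y.~Eliashberg, S.~S.~Kim and L.~Polterovich \cite{EKP}.
Adding two dimensions in order to apply a non-squeezing theorem is an idea of
F.~Lalonde and McDuff \cite{LM}, and O.~Buse and R.~Hind \cite{BH} use a related
suspension for embeddings of ellipsoids. We are not aware of an earlier proof of
Theorem \ref{thm1} by these means.

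\section{Preliminaries}

\paragraph{Non-squeezing}
We use Gromov's theorem in the following form, with $n=3$. A textbook proof without
holomorphic curves can be found in \cite{HZ}.

\begin{theorem}[Gromov \cite{Gr}]\label{gromov}
If $B^{2n}(b)$ embeds symplectically into
$(\C^{n-1}\times B^2(c),\omega_{\mathrm{std}})$, then $b\le c$.
\end{theorem}

On each $\C^n$ we write $\lambda_0:=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$, so that
$d\lambda_0=\omega_{\mathrm{std}}$. For a $\C^n$-valued function $z$ and real
functions $t>0$ and $\theta$, we have
\begin{equation}\label{eq1}
\big(\sqrt t\,e^{2\pi i\theta}z\big)^*\lambda_0
=t\,\big(z^*\lambda_0+\pi|z|^2\,d\theta\big).
\end{equation}

\paragraph{Circle bundles}
Let $S^1:=\R/\Z$. A \textbf{connection form} on a principal $S^1$-bundle is an
invariant $1$-form that equals $1$ on the generator of the action. Its differential is
the pullback of a $2$-form on the base, which we call its \textbf{curvature}. The
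following fact is standard.

\begin{lemma}\label{lem0}
Over a simply connected manifold, two principal $S^1$-bundles with connection forms
of the same curvature are isomorphic, by a map that covers the identity and matches
the connection forms.
\end{lemma}

\begin{proof}
The bundle of fiberwise isomorphisms inherits a flat connection. Since the base is
simply connected, it has a parallel section.
\end{proof}

The form $\alpha:=\alpha_\nabla|_Y$ is a connection form on $Y$ with curvature
$\omega_\Sigma$. The \textbf{symplectization} of $Y$ is
\[
SY:=\big((0,\infty)_s\times Y,\ d(s\alpha)\big).
\]

We also need a circle bundle over $E$. The map
\[
q:Y\times\C\to E,\qquad q(v,w):=\sqrt{\pi}\,w\,v,
\]
is a principal $S^1$-bundle for the action
$\theta\cdot(v,w)=(e^{2\pi i\theta}v,e^{-2\pi i\theta}w)$. Put
\begin{equation}\label{eq2}
\beta:=(1+\pi|w|^2)\,\alpha+w^*\lambda_0 .
\end{equation}
This form is invariant, and its value on the generator is
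$(1+\pi|w|^2)-\pi|w|^2=1$. Moreover $q^*\rho^2=\pi|w|^2$, and
$q^*\alpha_\nabla=\alpha+\frac1{2\pi}d\arg w$ where $w\neq0$. Hence
$q^*(\rho^2\alpha_\nabla)=\pi|w|^2\alpha+w^*\lambda_0$, and so $q^*\Omega=d\beta$.
Thus $\beta$ is a connection form with curvature $\Omega$.

\section{Constructions of the embeddings}

We now construct the three embeddings described in the introduction, and then
compose them.

\subsection{The cone over a ball}

\begin{lemma}\label{lem1}
Let $B$ be the interior of $B^4(1)$, and let $\varphi:B\to(E,\Omega)$ be a symplectic
embedding with image in $\{\rho^2\le c\}$. Then $K$ embeds symplectically into
$SY\times B^2(c)$.
\end{lemma}

\begin{proof}
The map
\[
(0,1)\times B\times S^1\to K,\qquad
(t,z,\theta)\mapsto\Big(\sqrt t\,z,\ \sqrt{(1-t)/\pi}\;e^{-2\pi i\theta}\Big),
\]
is a diffeomorphism. By (\ref{eq1}), it pulls $\lambda_0$ back to
$t(\lambda_0+d\theta)-d\theta$. So we may identify $K$ with
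$(0,1)\times B\times S^1$, equipped with the form
$d\big(t(\lambda_0+d\theta)\big)$.

The bundles $\varphi^*(Y\times\C,\beta)$ and $(B\times S^1,\lambda_0+d\theta)$ over
$B$ both have curvature $\omega_{\mathrm{std}}$. Lemma \ref{lem0} gives a bundle map
\[
\hat\varphi:B\times S^1\to Y\times\C
\]
covering $\varphi$, with $\hat\varphi^*\beta=\lambda_0+d\theta$. It is injective
because $\varphi$ is, and $\pi|w|^2\le c$ on its image.

Finally, define
\[
\Psi:(0,1)\times Y\times\C\to SY\times\C,\qquad
\Psi(t,v,w):=\big(t(1+\pi|w|^2),\ v,\ \sqrt t\,w\big).
\]
This map is injective, since its value $(s,v,w')$ determines $t=s-\pi|w'|^2$ and then
$w$. By (\ref{eq1}) and (\ref{eq2}), we have $\Psi^*(s\alpha+\lambda_0)=t\beta$.

Therefore $\Psi\circ(\mathrm{id}\times\hat\varphi)$ is injective and pulls
$s\alpha+\lambda_0$ back to $t(\lambda_0+d\theta)$, so it is a symplectic embedding of
$K$. On its image, $\pi|w'|^2=t\pi|w|^2\le c$.
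\end{proof}

\subsection{Avoiding a hyperplane}

\begin{lemma}[cf.\ \cite{T,S}]\label{lem2}
For $0<b<1$, the ball $B^6(b)$ embeds symplectically into $K$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ with $b+8\pi\delta<1$. It suffices to find a symplectomorphism
$\sigma$ of $\C$ such that
\begin{equation}\label{eq3}
\sigma(1)=0\qquad\text{and}\qquad
|\sigma(u)|^2\le|u|^2+8\delta\quad\text{for }|u|\le1.
\end{equation}
Indeed, every $(\zeta,u)\in B^6(b)$ has $|u|<1$, so $\sigma(u)\ne0$ and
$(\zeta,\sigma(u))\in K$.

We push the point $1$ to the origin along a thin channel. Choose a smooth function
$\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[0,\infty)$. Let
$f(y):=\eta\tanh(y/\eta)$, where $\eta>0$ satisfies $\eta\max|\chi'|\le\delta$. Writing
$u=x+iy$, consider the divergence-free vector field
\[
V:=-\chi(x)f'(y)\,\partial_x+\chi'(x)f(y)\,\partial_y .
\]
Since $0\le f'\le1$ and $|\chi'(x)f(y)|\le\delta$, we have $|V|\le2$. So $V$ is
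complete; let $\sigma$ be its time-one map. On the nonnegative real axis
$V=-\partial_x$, hence $\sigma(1)=0$. A trajectory that starts in $\{|u|\le1\}$ stays
in $\{|u|\le3\}$ up to time one, and along it
\[
\frac{d}{dt}|u|^2=-2x\chi(x)f'(y)+2y\chi'(x)f(y)\le2\delta+6\delta .
\]
This proves (\ref{eq3}).
\end{proof}

\subsection{The universal cover of the symplectization}

\begin{lemma}\label{lem3}
The universal cover $\widetilde{SY}$ embeds symplectically into
$(\C^2,\omega_{\mathrm{std}})$.
\end{lemma}

\begin{proof}
Suppose first that $\Sigma$ is a sphere, and put $m:=|e|$. Let $\Z_m$ act on
$\partial B^4(m)$ by the $m$-th roots of unity. The quotient is a principal
$S^1$-bundle over $\C P^1$, on which $\theta$ acts as $e^{2\pi i\theta/m}$. The form
$\lambda_0$ descends to a connection form, whose curvature is the Fubini--Study form
of total area $m$. Moser's theorem \cite{Mo} says that spheres of equal area are
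symplectomorphic, so we may identify the base with $(\Sigma,\omega_\Sigma)$. By Lemma
\ref{lem0}, we have $(Y,\alpha)\cong(\partial B^4(m)/\Z_m,\lambda_0)$. Hence
\[
\widetilde{SY}\cong\big((0,\infty)\times\partial B^4(m),\ d(s\lambda_0)\big),
\]
and $(s,z)\mapsto\sqrt s\,z$ is the required embedding.

Now suppose that $\Sigma$ has positive genus. Its universal cover is $\R^2$, and we
can write the lift of $\omega_\Sigma$ as $h\,dx\wedge dy$ with $h>0$. This form equals
$d(p\,dy)$, where $p(x,y):=\int_0^x h(x',y)\,dx'$. By Lemma \ref{lem0}, the pullback
of $(Y,\alpha)$ to $\R^2$ is $(\R^2\times S^1,\,d\tau+p\,dy)$. Hence
\[
\widetilde{SY}\cong\big((0,\infty)_s\times\R^2_{x,y}\times\R_\tau,\
ds\wedge d\tau+d(sp)\wedge dy\big).
\]
The map $(s,x,y,\tau)\mapsto(s+i\tau,\ sp+iy)$ is symplectic. It is injective because
$p$ is strictly increasing in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

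\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\varphi:B^4(r)\to(DE,\Omega)$ is a symplectic embedding with $r>1$. The
image of the interior of $B^4(r)$ is open in $E$, so it lies in $\{\rho<1\}$. By
compactness, $\varphi(B^4(1))\subset\{\rho^2\le c\}$ for some $0<c<1$. Choose $b$ with
$c<b<1$. Lemmas \ref{lem2} and \ref{lem1} give a symplectic embedding
\[
B^6(b)\hookrightarrow K\hookrightarrow SY\times B^2(c).
\]
Since $B^6(b)$ is simply connected, this map lifts to $\widetilde{SY}\times B^2(c)$.
The lift is symplectic, and it is injective because its projection is. By Lemma
\ref{lem3}, we obtain a symplectic embedding of $B^6(b)$ into $\C^2\times B^2(c)$.
As $b>c$, this contradicts Theorem \ref{gromov}.

Hence $r_i\le1$ for each of the $k$ balls, and the theorem follows.
\end{proof}

\begin{remark}\label{remark1}
For $0<a<|e|$, the surface $\Sigma$ contains a symplectic copy of $B^2(a)$. By Lemma
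\ref{lem0}, $Y$ has a section $v$ over this disk with $v^*\alpha=\lambda_0$. By
(\ref{eq1}) and (\ref{eq2}), the map
\[
(z,w)\mapsto q\Big(v\big(z/\sqrt{1+\pi|w|^2}\,\big),\,w\Big)
\]
embeds $B^2(a)\times B^2(1)$ symplectically into $DE$. Thus Theorem \ref{thm1} gives
the exact value $c_{\mathrm{Gr}}(DE,\Omega)=1$. Since $|e|$ can be arbitrarily large,
Theorem \ref{thm1} also implies the case $n=2$ of Theorem \ref{gromov}.
\end{remark}

\end{document}
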